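\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ph}{\hat P}
\newcommand{\Lh}{\hat\Lambda}
\newcommand{\To}{T^{\mathrm{out}}}
\newcommand{\Ti}{T^{\mathrm{in}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{Moments and maximum of the Wigner delay times\\ without instant equilibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a chaotic cavity with many open channels, the moments of the delay times are Schr\"oder numbers and the longest delay time is $3+\sqrt8$ times the classical dwell time. These results presuppose that a particle explores the whole cavity long before it leaves. Here we treat any finite network of chaotic cells joined by any unitary junction, with or without time reversal symmetry. We prove that, in the limit of many channels, all moments are generated by two rational equations per cell, and that the longest delay time converges almost surely to a value $\tau_+$ given by a variational formula. If the junction is instantaneous then $\max\{T,4/\mu\}\le\tau_+\le(3+\sqrt8)T$, where $\mu$ is the classical escape rate and $T$ is the largest mean exit time, forwards or backwards in time. All three constants are optimal. For a diffusive cavity of convex shape, $\tau_+$ is fixed by the critical parameter of the Gelfand equation. Finally we show that the delay times inherit an algebraic classical decay with exponent between 1 and 2, as found in models of mixed phase space.
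\end{abstract}

\section{Introduction}

A wave that enters an open system through one of $M$ channels leaves it after a delay, which is recorded in the energy dependence of the scattering matrix $S(E)$. The individual delay times are the eigenvalues of the Wigner--Smith matrix $Q=-\rmi\hbar S^\dagger\,\rmd S/\rmd E$ \cite{wigner,smith}. The largest of them tells us how long a suitably shaped wave can be stored in the system.

A classical particle can stay in a chaotic cavity for any length of time, with a probability that decays exponentially at the escape rate $\mu$. Random matrix theory (RMT) predicts instead that for large $M$ the delay times fill the bounded interval with end points $(3\pm\sqrt8)/\mu$ \cite{bfb}. Berkolaiko and Kuipers \cite{bk10} traced this to correlations between classical trajectories. By summing tree diagrams they showed that, to leading order in $1/M$, the moments $m_n=M^{-1}\Tr Q^n$ obey
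\begin{equation}\label{schroeder}
 \mathcal G^2+(s-1)\mathcal G+s=0,\qquad \mathcal G(s)=\sum_{n\ge1}\mu^nm_ns^n .
\end{equation}
They noted that the derivation assumes instant equilibration of the classical motion. They also raised the question of what happens to the distribution, and to its upper bound, when the phase space is mixed.

Most later work has kept the single cavity. The semiclassical expansion was carried to higher orders in \cite{bk11,kss14}, and to all orders for broken time reversal symmetry in \cite{novaes22}. Tunnel barriers in the lead were included in \cite{sss01,kr13,gst18,araujo}, and a finite Ehrenfest time in \cite{wkr11}; see \cite{novaes26,fs26} for reviews. Outside this setting, the density of delay times has been found for a disordered waveguide or slab \cite{ossipov,durand}, where its support ends at a time of the order of the Thouless time. For mixed phase space, the Wigner time delay has been studied numerically \cite{hkl}. We are not aware of a result that covers arbitrary geometries, or that bounds the longest delay time by classical quantities in such generality.

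Our aim is to provide both. We divide the system into any finite number of cells, each described by RMT, and connect them to each other and to the lead by an arbitrary unitary junction. Equilibration between the cells may then be as slow as we like. The model contains tunnel barriers, direct processes, one-way transport, diffusive conductors and finite Markov models of mixed phase space \cite{mo85}. For every such network we obtain all the moments at leading order, with \eqref{schroeder} as the simplest case. We also prove that the longest delay time converges to the edge $\tau_+$ of the limiting distribution, which does not follow from the moments alone. When all the time is spent in the cells we find
\begin{equation}\label{bounds}
 \max\Big\{T,\frac4\mu\Big\}\le\tau_+\le(3+\sqrt8)\,T ,
\end{equation}
where $T$ is the largest mean classical exit time, forwards or backwards in time. The constant of the ideal cavity is therefore the largest that any network can achieve.

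Several of our tools are borrowed. The limit of many channels rests on the strong convergence theorems of \cite{ht,schultz} and a coupling argument from \cite{cm}. Transmission through a single dot was treated as a rational function of random matrices in \cite{ekn}. Loop equations for unitary matrices are standard \cite{cgm}, our recursion is modelled on the subordination iteration of \cite{bms}, and the variational formula is in the spirit of Lehner's formula for norms of free operators \cite{lehner}. For two-way contacts our equations take the form of Nazarov's circuit theory \cite{nazarov}.

Section~\ref{sec:model} introduces the time delay matrix of a network. In section~\ref{sec:low} we write down the equations for the moments and solve them to low order, and in section~\ref{sec:all} we prove them. Section~\ref{sec:longest} treats the longest delay time and section~\ref{sec:tail} algebraic decay. The existence of the limit is established in the appendix.

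\section{The time delay matrix}\label{sec:model}

We label the lead by $0$ and the cells by $1,\dots,K$. The junction is a unitary matrix $\Sigma(E)$ of size $\nu=\nu_0+\dots+\nu_K$, and $P_j$ projects onto the $\nu_j\ge1$ channels attached to $j$. Flight times inside the junction are described by $W=-\rmi\hbar\Sigma^\dagger\,\rmd\Sigma/\rmd E$, which we assume to be positive semidefinite. Every channel is replicated $N$ times, so that a constant $\nu\times\nu$ matrix $C$ acts as $C\otimes I_N$. Cell $j$ then has $N_j=\nu_jN$ channels and the lead has $M=\nu_0N$. We let $N\to\infty$ with the network fixed.

Cell $j$ has the scattering matrix $S_j$ and the Wigner--Smith matrix $Q_j$. We collect them in
\[
 U=0\oplus S_1\oplus\dots\oplus S_K,\qquad \Lambda=0\oplus Q_1\oplus\dots\oplus Q_K ,
\]
and write $\hat C=\Sigma^\dagger C\Sigma$ for any matrix $C$. The amplitudes $x$ entering the junction and $y=\Sigma x$ leaving it satisfy $x_j=S_jy_j$ for $j\ge1$. Hence $x=Rx_0$ and $S=P_0\Sigma RP_0$, where
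\[
 X=U\Sigma,\qquad R=(1-X)^{-1}.
\]
Let a dot stand for $-\rmi\hbar\,\rmd/\rmd E$ at fixed $x_0$. Then $y^\dagger\dot y=x^\dagger Wx+x^\dagger\dot x$, while $x_j^\dagger\dot x_j=y_j^\dagger Q_jy_j+y_j^\dagger\dot y_j$ for $j\ge1$. Combining these gives $y_0^\dagger\dot y_0=x^\dagger Wx+y^\dagger\Lambda y$, that is
\begin{equation}\label{Q}
 Q=P_0R^\dagger YRP_0,\qquad Y=W+\Lh .
\end{equation}

\subsection{Random matrix description of the cells}

The cells are independent and follow the law derived in \cite{bfb}. The matrix $S_j$ belongs to the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. The matrix $\tilde Q_j=S_j^{1/2}Q_jS_j^{-1/2}$ is independent of $S_j$. Its inverse is a positive real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix with density proportional to
\begin{equation}\label{laguerre}
 \big(\det\tilde Q_j^{-1}\big)^{\beta N_j/2}\exp\big(-\tfrac12\beta N_jt_j\Tr\tilde Q_j^{-1}\big).
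\end{equation}
Here $t_j$ is the mean duration of one visit to the cell. We allow $t_j=0$, meaning $Q_j=0$.

In appendix~\ref{app:strong} we show that $U$ and $\Lambda$ have limits in a $C^*$-algebra $\A$ of $\nu\times\nu$ matrices with operator entries. These limits do not depend on $\beta$, and we denote them by the same letters. The normalised trace over the $N$ replicas becomes a map $\E:\A\to\mathbb C^{\nu\times\nu}$, and $\Tr\E$ is a faithful trace. Almost surely, the norm and the normalised trace of every polynomial in $U$, $U^\dagger$, $\Lambda$ and constant matrices converge to their values in $\A$. For $C\in\A$, and in particular for constant $C$, we write
\[
 \av C_j=\frac{\Tr(P_j\,\E C)}{\nu_j},\qquad \av C_j'=\frac{\Tr(\Ph_j\,\E C)}{\nu_j}.
\]

\subsection{The classical dynamics}

A classical particle stays in cell $j$ for an exponentially distributed time of mean $t_j$. It then moves to $k$ with probability $p_{jk}$, or $p^*_{jk}$ if time runs backwards, where
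\[
 p_{jk}=\av{\Ph_k}_j,\qquad p^*_{jk}=\av{P_k}'_j=\nu_kp_{kj}/\nu_j,\qquad 0\le j,k\le K .
\]
Our only assumption on the network is that the lead can be reached from every cell. Since the weights $\nu_j$ are invariant, the same then holds backwards in time. The restrictions $p$ and $p^*$ of the two matrices to the cells therefore have spectral radius less than one.

For $W=0$ the mean exit times from the cells, forwards and backwards, are
\[
 \To=(1-p)^{-1}t,\qquad \Ti=(1-p^*)^{-1}t,
\]
and we put $T=\max_j\max\{\To_j,\Ti_j\}$. The inverse escape rate $1/\mu$ is the spectral radius of $(1-p)^{-1}\operatorname{diag}(t)$. A particle injected from the lead spends a random total time $\T$ in the network. It visits cell $j$ on average $\nu_j/\nu_0$ times, and so spends the mean time $\pi_j=\nu_jt_j/\nu_0$ there.

The quantum counterpart of classical escape is that
\begin{equation}\label{gap}
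 \text{the spectral radius of $X$ in $\A$ is less than one.}
\end{equation}
We assume \eqref{gap} for now. In appendix~\ref{app:gap} we prove it for every network, by applying our results to damped networks for which it is obvious.

Given \eqref{gap}, some power of $X$ has norm less than one in $\A$, and hence almost surely for all large $N$. The series $R=\sum_kX^k$ then converges uniformly in $N$, so norms and traces of polynomials in $Q$ converge too. Thus the empirical distribution of the delay times converges to a law $\rho$, the spectral measure of $Q$ in $P_0\A P_0$. Because the trace is faithful, the set of delay times converges to the support of $\rho$ in the Hausdorff distance. From now on $m_n$ denotes the $n$-th moment of $\rho$, and $\tau_+$ the upper end of its support.

\section{Calculation of the low moments}\label{sec:low}

To each cell we assign two unknowns $u_j$ and $v_j$, with $u_0=v_0=0$ for the lead, and we define
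\[
 H=W+\sum_j\big(u_jP_j+v_j\Ph_j\big),\qquad G=(z-H)^{-1},\qquad d_j=z-u_j-v_j .
\]
These matrices have the fixed size $\nu$. In section~\ref{sec:all} we show that the $2K$ equations
\begin{equation}\label{main}
 \av G_j=\av G'_j=\frac1{d_j}-\frac{t_j}{d_j^2},\qquad j=1,\dots,K,
\end{equation}
determine $\rho$ through either of the formulae
\begin{equation}\label{stieltjes}
 \int\frac{\rho(\rmd\tau)}{z-\tau}=\av G_0,\qquad
 \int\frac{\tau\,\rho(\rmd\tau)}{z-\tau}=\frac{\Tr WG}{\nu_0}+\sum_{j=1}^K\frac{\pi_j}{d_j}.
\end{equation}
The second integral equals $\sum_{n\ge1}m_nz^{-n}$ for large $z$. We first look at how the equations are solved.

\subsection{The recursion}\label{sec:rec}

Taking reciprocals turns \eqref{main} into a fixed point equation $(u,v)=\Phi(u,v)$, with
\begin{equation}\label{Phi}
\begin{split}
 \Phi^u_j&=z-v_j-\frac1{\av G'_j}+t_j+\frac{t_j^2}{d_j-t_j},\\
 \Phi^v_j&=z-u_j-\frac1{\av G_j}+t_j+\frac{t_j^2}{d_j-t_j}.
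\end{split}
\end{equation}
The two families of unknowns play a role similar to the two kinds of subtree in \cite{bk10}. For large $z$,
\begin{equation}\label{expand}
 \Phi^v_j=t_j+\av W_j+(pv)_j+\frac{t_j^2+\av{H^2}_j-\av H_j^2}{z}+\dots,
\end{equation}
where all further coefficients are real polynomials in $u$ and $v$. The same holds for $\Phi^u$ with $p^*$ and $\av\cdot'_j$.

If we seek $u$ and $v$ as power series in $1/z$, each order is found from the lower ones by inverting $1-p^*$ and $1-p$. So there is exactly one power series solution, and its coefficients are real. Moreover, let $(u^{(k)},v^{(k)})$ be the $k$-th iterate of $\Phi$ starting from $(0,0)$. Since the powers of $p$ and $p^*$ decay exponentially, induction on the order shows that each coefficient of the iterates converges to that of the solution.

\subsection{Calculating $m_1$, $m_2$ and $m_3$}

Let $W=0$. From \eqref{expand} we find $v=\To+V^{\rm out}/z+\dots$, where
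\[
 \big((1-p)V^{\rm out}\big)_j=t_j^2+\sum_kp_{jk}(\To_k)^2-\Big(\sum_kp_{jk}\To_k\Big)^2 .
\]
This is the equation for the variance of the classical exit time. Likewise $u=\Ti+V^{\rm in}/z+\dots$, and \eqref{stieltjes} gives
\begin{gather*}
 m_1=\sum_j\pi_j,\qquad m_2=\sum_j\pi_j\big(\Ti_j+\To_j\big),\\
 m_3=\sum_j\pi_j\Big[\big(\Ti_j+\To_j\big)^2+V^{\rm in}_j+V^{\rm out}_j\Big].
\end{gather*}
These are also the first three moments of $\T$. Indeed, marking an instant on a classical path weights the path by $\T$, and given the cell occupied at that instant the past and the future are independent. Interference therefore first shows in $m_4$, whatever the network.

\subsection{A single cavity}\label{sec:single}

For one cavity with an ideal lead we have $\nu_0=\nu_1=1$, $W=0$ and $\Sigma$ exchanges the two channels. With $t_1=1/\mu=1$ and $d=d_1$, equations \eqref{main} give $u_1=v_1=d/(d-1)$, and so $z=d(d+1)/(d-1)$. Substituting $z=1/s$ and $\mathcal G=1/d$ we recover \eqref{schroeder}. Here $m_4=22$, while the classical value is 24.

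\section{All moments}\label{sec:all}

We now derive \eqref{main} and \eqref{stieltjes}. As the limit does not depend on $\beta$ we may take $\beta=2$, for which $S_j$ is Haar distributed and independent of $Q_j$.

From $XX^\dagger=1-P_0$ and $RX=R-1$ we obtain
\[
 \Pi:=RP_0R^\dagger=R+R^\dagger-1 .
\]
The law of $U$ is invariant under multiplication by a phase, so $\E X^k=0$ for $k\ge1$ and $\E\Pi=1$. For $z\notin[0,\tau_+]$ we define
\[
 F=RP_0(z-Q)^{-1}P_0R^\dagger,\qquad A=1+FY,\qquad \tilde A=1+YF .
\]
By \eqref{Q}, $F=\sum_{k\ge0}z^{-k-1}\Pi(Y\Pi)^k$ for large $z$. It follows that
\begin{equation}\label{Fid}
 A\Pi=\Pi\tilde A=zF,\qquad \delta F=z^{-1}A\,\delta\Pi\,\tilde A+F\,\delta Y\,F
\end{equation}
for any first order variation $\delta$.

For $j\ge1$ we have $\Ph_j=X^\dagger P_jX$, $P_jXF=P_jF$ and $FX^\dagger P_j=FP_j$. Hence
\[
 g_j:=\av F_j=\av F'_j ,
\]
which expresses conservation of flux in the cell. Since $\av\Pi_j=1$, the function $g_j$ is the Stieltjes transform of a probability measure on $[0,\tau_+]$. It therefore has no zeros off this interval.

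\subsection{Loop equations}

Let $f$ be a polynomial in $U$, $U^\dagger$, $\Lambda$ and constant matrices, and let $B$ be a matrix acting on the $N_j$ channels of cell $j$. We consider three variations,
\begin{align*}
 &\text{(a)}\quad\delta U=BU,\quad\delta U^\dagger=-U^\dagger B,\\
 &\text{(b)}\quad\delta U=UB,\quad\delta U^\dagger=-BU^\dagger,\\
 &\text{(c)}\quad\delta\Lambda=-\Lambda B\Lambda .
\end{align*}
In each case the Leibniz rule gives a sum $\delta f=\sum f_1Bf_2$. For (a) and (b) the ensemble average of $\delta f$ vanishes. This is the invariance of Haar measure when $B$ is anti-Hermitian, and it extends to all $B$ by linearity. Variation (c) shifts $Q_j^{-1}$ by $B$. Integration by parts with \eqref{laguerre} shows that $\delta f+N_j\Tr[(Q_j-t_j)B]f$ has zero average, with no boundary terms once $N_j$ exceeds the degree of $f$.

We take for $B$ the matrix unit $e_{ab}$, multiply on the left by $e_{ba}/N_j$ and sum over $a$ and $b$, using $\sum e_{ba}f_1e_{ab}=\Tr(P_jf_1)P_j$. As $N\to\infty$ averages of products of normalised traces factorise, because each trace converges almost surely to a constant and $\|Q_j\|$ has bounded moments. In $\A$ we thus have
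\begin{equation}\label{loop}
 \sum\av{f_1}_j\,P_j\,\E f_2=
 \begin{cases}0&\text{for (a) and (b)},\\ P_j\,\E[(t_j-\Lambda)f]&\text{for (c)}.\end{cases}
\end{equation}
If $t_j=0$ the last case holds trivially. By \eqref{gap} the norms $\|X^k\|$ decay exponentially. For large $z$ the series for $F$ and its term by term variation then converge absolutely, so \eqref{loop} applies to $F$ and to $\Sigma F$.

For (a) we have $\delta R=RB(R-1)$ and $\delta R^\dagger=-(R^\dagger-1)BR^\dagger$, so that $\delta\Pi=RB\Pi-\Pi BR^\dagger$. For (b) we find in the same way $\delta\Pi=\Pi\hat BR-R^\dagger\hat B\Pi$. By \eqref{Fid} the three variations of $F$ are
\[
 AR\,B\,F-F\,B\,R^\dagger\tilde A,\qquad F\,\hat B\,R\tilde A-AR^\dagger\hat B\,F,\qquad -F\Lh\,\hat B\,\Lh F .
\]
With $f=F$ in case (a) and $f=\Sigma F$ in cases (b) and (c), equation \eqref{loop} becomes
\begin{align}
 g_j\,P_j\,\E[R^\dagger\tilde A]&=\av{AR}_j\,P_j\,\E F,\label{la}\\
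 g_j\,\Ph_j\,\E[R\tilde A]&=\av{AR^\dagger}'_j\,\Ph_j\,\E F,\label{lb}\\
 \big(1-\av{\Lh F}'_j\big)\,\Ph_j\,\E[\Lh F]&=t_j\,\Ph_j\,\E F .\label{lc}
\end{align}

\subsection{Closing the equations}

For $j\ge1$ we define
\begin{equation}\label{uv}
 r_j=\frac{\av{\Lh F}'_j}{g_j},\qquad u_j=z-\frac{\av{AR}_j}{g_j},\qquad v_j=z+r_j-\frac{\av{AR^\dagger}'_j}{g_j},
\end{equation}
and we set $r_0=0$. These functions are analytic off $[0,\tau_+]$. They are bounded at infinity, since $zg_j$, $\av{AR}_j$ and $\av{AR^\dagger}'_j$ are all $1+O(1/z)$. Equations \eqref{la} and \eqref{lb} now read
\begin{equation}\label{rows}
 P_j\,\E[R^\dagger\tilde A]=(z-u_j)P_j\,\E F,\qquad \Ph_j\,\E[R\tilde A]=(z+r_j-v_j)\Ph_j\,\E F .
\end{equation}
They also hold for $j=0$. Indeed $P_0X=0$ and $\Ph_0X^\dagger=0$ give $P_0R^\dagger=P_0\Pi$ and $\Ph_0R=\Ph_0\Pi$, and we can use \eqref{Fid}.

By \eqref{lc}, $\Ph_j\E[\Lh F]$ is a multiple of $\Ph_j\E F$. Taking the trace identifies the multiple, so that
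\begin{equation}\label{req}
 \E[\Lh F]=\sum_jr_j\Ph_j\,\E F,\qquad r_j(1-r_jg_j)=t_j .
\end{equation}
We add both relations \eqref{rows} over all $j$. The left hand sides sum to
\[
 \E[(\Pi+1)\tilde A]=1+\Big(z+W+\sum_jr_j\Ph_j\Big)\E F .
\]
The terms with $r_j$ cancel against those on the right, leaving $(z-H)\E F=1$. Thus $\E F=G$.

One more relation is needed for each cell. Using $\Ph_j=X^\dagger P_jX$, $P_jXF=P_jF$ and $P_jXX^\dagger=P_j$ we find
\[
 \av{AR^\dagger}'_j=\av{(X+FY)X^\dagger R^\dagger}_j=\av{AR^\dagger-FY}_j .
\]
Therefore $\av{AR}_j+\av{AR^\dagger}'_j=\av{A(\Pi+1)-FY}_j=zg_j+1$, which by \eqref{uv} means $(d_j+r_j)g_j=1$. Together with \eqref{req} this gives
\[
 r_jg_jd_j=t_j,\qquad g_jd_j^2=d_j-t_j .
\]
These identities extend by analyticity to all $z\notin[0,\tau_+]$. There $d_j\neq0$, by the first identity if $t_j>0$ and by $d_jg_j=1$ if $t_j=0$. We have arrived at \eqref{main}.

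The first formula in \eqref{stieltjes} holds because $P_0FP_0=P_0(z-Q)^{-1}P_0$. For the second, \eqref{Q} shows that the integral equals $\nu_0^{-1}\Tr\E[YF]$, and we insert \eqref{req} and $r_jg_j=t_j/d_j$. We summarise the outcome.

\begin{theorem}\label{thm:moments}
Let $\beta=1$ or $2$, and let the lead be reachable from every cell. Almost surely, as $N\to\infty$, the empirical distribution of the delay times converges with all its moments to a law $\rho$, and the set of delay times converges to the support of $\rho$. The unique power series solution of \eqref{main} continues analytically to $\mathbb C\setminus[0,\tau_+]$, and $\rho$ is given by \eqref{stieltjes}.
\end{theorem}

\section{The longest delay time}\label{sec:longest}

\subsection{A variational formula}\label{sec:var}

We call a real triple $(z,u,v)$ \emph{admissible} if $z-H$ is positive definite and $d_j>t_j$ for all cells. It remains admissible when $z$ is raised or $u$ and $v$ are lowered. We call it a \emph{supersolution} if in addition
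\begin{equation}\label{super}
 \max\big\{\av G_j,\av G'_j\big\}\le\frac1{d_j}-\frac{t_j}{d_j^2},\qquad j=1,\dots,K ,
\end{equation}
or equivalently if $\Phi(u,v)\le(u,v)$ in every component. The map $\Phi$ has three useful properties. We check them for $\Phi^v$, the argument for $\Phi^u$ being the same.

\begin{itemize}
\item[(i)] On admissible triples, $\Phi$ is nondecreasing in $u$ and $v$ and nonincreasing in $z$. This is clear for the last term in \eqref{Phi}. The derivatives of $-1/\av G_j$ with respect to $u_k$, $v_k$ and $-z$ are $\av{GP_kG}_j$, $\av{G\Ph_kG}_j$ and $\av{G^2}_j$, each divided by $\av G_j^2$. They are nonnegative, and they outweigh the term $z-u_j$ because $\av{G^2}_j\ge\av{GP_jG}_j\ge\av G_j^2$.

\item[(ii)] On admissible triples, $\Phi^v_j\ge t_j+\av W_j+(pv)_j$. This follows from Jensen's inequality $1/\av G_j\le\av{z-H}_j$. As $(1-p)^{-1}$ has nonnegative entries, every supersolution has $v\ge(1-p)^{-1}t\ge0$, and likewise $u\ge(1-p^*)^{-1}t\ge0$.

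\item[(iii)] If $\im z>0$ and all $u_k$, $v_k$ lie in the closed lower half plane, then so do the components of $\Phi$. To see this put $\eta=\im(z-u_j)$, so that $\im(z-H)\ge\eta P_j$. Then
\[
 -\im\av G_j=\av{G^\dagger\im(z-H)\,G}_j\ge\eta\av{G^\dagger P_jG}_j\ge\eta\,|\av G_j|^2 ,
\]
which says that $\im(1/\av G_j)\ge\eta$. Also $\im d_j>0$.
\end{itemize}

For $z>\tau_+$ the solution of theorem~\ref{thm:moments} is real, since its power series is. It is admissible, because $F\ge\Pi/z$ gives $G\ge1/z$, and $d_j-t_j=g_jd_j^2>0$.

Conversely, let $(z_0,\bar u,\bar v)$ be a supersolution, and consider the iterates $(u^{(k)},v^{(k)})$ of section~\ref{sec:rec}. They are real rational functions of $z$, bounded at infinity. By (ii) we have $(\bar u,\bar v)\ge(0,0)$. For $z\ge z_0$, induction with (i) then shows that the iterates are admissible and bounded above by $(\bar u,\bar v)$. So $\av G_0$, evaluated on the $k$-th iterate, has no poles in $[z_0,\infty)$. By (iii) it maps the upper half plane to the lower, and it behaves as $1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure $\rho_k$ with finitely many atoms, all below $z_0$.

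The moments of $\rho_k$ converge to those of $\rho$, which has compact support. Hence $\rho_k\to\rho$ weakly and $\tau_+\le z_0$. This proves the following formula.

\begin{theorem}\label{thm:var}
The longest delay time converges almost surely to
\[
 \tau_+=\inf\{z:\ \text{there is a supersolution }(z,u,v)\}.
\]
For every $z>\tau_+$ the solution of theorem~\ref{thm:moments} is admissible.
\end{theorem}

\subsection{Bounds from the classical dynamics}\label{sec:bounds}

For the rest of the main text $W=0$ and at least one $t_j$ is positive.

For an upper bound we construct a supersolution. We choose units in which $T=1$ and put
\[
 \kappa=1+\sqrt2,\qquad z=\kappa^2=3+\sqrt8,\qquad b=\kappa/\sqrt2,\qquad c=\kappa^2/\sqrt2 .
\]
These numbers satisfy $b+c=z$, $c-b=\kappa$ and $1/c+1/\kappa^2=1/\kappa$. We define $u$ and $v$ by
\[
 \frac1{c-u_j}=\frac1c+\frac{\Ti_j}{\kappa^2},\qquad \frac1{c-v_j}=\frac1c+\frac{\To_j}{\kappa^2},
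\]
so that $0\le u_j,v_j\le b$. For the lead we set $\To_0=0$.

Let us first replace $u_j$ by $b$ in every cell. The resulting triple is admissible, as $H\le2b<z$ and $d_j=c-v_j\ge\kappa>t_j$. Its resolvent obeys $G\le\sum_{k=0}^K\Ph_k/(c-v_k)$, and hence
\[
 \av G_j\le\sum_{k=0}^Kp_{jk}\Big(\frac1c+\frac{\To_k}{\kappa^2}\Big)
 =\frac1c+\frac{\To_j-t_j}{\kappa^2}=\frac1{d_j}-\frac{t_j}{\kappa^2}\le\frac1{d_j}-\frac{t_j}{d_j^2}.
\]
So $\Phi^v\le v$ at this triple, and by (i) also at $(z,u,v)$. Exchanging the roles of $u$ and $v$ gives $\Phi^u\le u$. Theorem~\ref{thm:var} now yields $\tau_+\le(3+\sqrt8)T$.

For lower bounds we take any $z>\tau_+$ and the admissible solution there. Property (ii) gives $z>u_j+v_j\ge\Ti_j+\To_j$, so that
\begin{equation}\label{inout}
 \tau_+\ge\max_j\big(\Ti_j+\To_j\big)\ge T .
\end{equation}
Property (i) gives $\Phi^v(0,v)\le v$. In terms of $h_j=1/(z-v_j)$ this reads $\sum_{k=0}^Kp_{jk}h_k\le h_j-t_jh_j^2$, where $h_0=1/z$. Writing $h^2$ for the vector of the $h_j^2$, we obtain
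\[
 (1-p)^{-1}\operatorname{diag}(t)\,h^2\le h-\frac1z\le\frac z4\,h^2 .
\]
As $h^2$ is strictly positive, the spectral radius $1/\mu$ of the nonnegative matrix on the left is at most $z/4$. This completes the proof of \eqref{bounds}.

\subsection{Two-way contacts}

Suppose now that $\Sigma$ is a direct sum of blocks
\[
 \Sigma_e=\begin{pmatrix}-\sqrt{1-\gamma_e}&\sqrt{\gamma_e}\\ \sqrt{\gamma_e}&\sqrt{1-\gamma_e}\end{pmatrix}.
\]
Each block is a contact $e$ of transmission $\gamma_e$, joining a channel of a cell $j$ to a channel of another cell or of the lead, which we label $k$. We call the contact ideal if $\gamma_e=1$. For such networks $p=p^*$, and conjugation by $\Sigma$ exchanges $u$ and $v$ in $H$. By uniqueness the solution has $u=v$.

For $u=v$ we write $d_j=z\rme^{-\theta_j}$, with $d_0=z$ and $\theta_0=0$. On the block $e$,
\[
 z-H=\tfrac12(d_j+d_k)-\tfrac12(d_j-d_k)\sqrt{1-\gamma_e}\;\Sigma_e ,
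\]
which is positive definite. Inverting it with the help of $\Sigma_e^2=1$, we find that the diagonal element of $1-d_jG$ in the channel of cell $j$ is $I_{\gamma_e}(\theta_j-\theta_k)$, where
\[
 I_\gamma(\theta)=\frac{\gamma\sinh\theta}{2+2\gamma\sinh^2(\theta/2)},\qquad I_1(\theta)=\tanh\frac\theta2 .
\]
This is the current of circuit theory \cite{nazarov} at an imaginary phase difference. Equations \eqref{main} become
\begin{equation}\label{circuit}
 \sum_{e\text{ at }j}I_{\gamma_e}(\theta_j-\theta_k)=\frac{\nu_jt_j}{z}\,\rme^{\theta_j}.
\end{equation}
Any real $\theta$ that satisfies \eqref{circuit} with $\ge$ in place of equality, for some $z>0$, gives a supersolution. The condition $d_j>t_j$ is automatic, since it follows from \eqref{super} and $\av G_j>0$.

If all contacts are ideal, the bound $4/\mu$ can be improved. Let $z>\tau_+$, so that \eqref{circuit} has a solution $\theta\ge0$. For $\epsilon>0$ and real $\phi$ with $\phi_0=0$, we multiply \eqref{circuit} by $\phi_j^2/(\theta_j+\epsilon)$ and sum over $j$:
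\[
 \frac1z\sum_j\frac{\nu_jt_j\phi_j^2\,\rme^{\theta_j}}{\theta_j+\epsilon}
 =\sum_e\tanh\frac{\theta_j-\theta_k}2\Big(\frac{\phi_j^2}{\theta_j+\epsilon}-\frac{\phi_k^2}{\theta_k+\epsilon}\Big)
 \le\frac12\sum_e(\phi_j-\phi_k)^2 .
\]
Here we used $0<\tanh(\theta/2)/\theta\le1/2$ and Picone's inequality $(a-b)(x^2/a-y^2/b)\le(x-y)^2$ for $a,b>0$. Now $\rme^\theta/(\theta+\epsilon)\ge\rme^{1-\epsilon}$, and $\mu$ is the minimum of $\sum_e(\phi_j-\phi_k)^2/\sum_j\nu_jt_j\phi_j^2$. Letting $\epsilon\to0$ we get $z\ge2\rme/\mu$. In addition, \eqref{inout} gives $\tau_+\ge2T$ because $\Ti=\To$.

\subsection{Optimality of the constants}

The cavity of section~\ref{sec:single} attains the upper bound in \eqref{bounds}. Four families of networks approach the lower bounds.

\begin{itemize}
\item A single cavity behind a barrier $\gamma$ has $\mu=\gamma/t_1$. By \eqref{circuit},
\[
 \mu\tau_+=\min_{\theta>0}\frac{4+4\gamma\sinh^2(\theta/2)}{1-\rme^{-2\theta}},
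\]
which tends to $4$ as $\gamma\to0$.

\item Join a cavity to the lead through $L$ ideal contacts in series, with $t_j=0$ in the cells between them. Then $\mu=1/(Lt_1)$ and $\theta$ drops equally at each contact. So $\mu\tau_+=\min_{\theta>0}\rme^\theta/[L\tanh(\theta/2L)]$, which tends to $2\rme$ as $L\to\infty$.

\item Let $\nu_j=t_j=1$ and let $\Sigma$ be the cyclic shift, so that the $K$ cells are traversed one after another and $T=K$. For any $d>1$, put $r=d/(d-1)$. Then $u_j=jr$, $v_j=(K+1-j)r$ is an admissible solution with $z=d+(K+1)r$. The choice $d=1+\sqrt{K+1}$ gives $\tau_+\le(1+\sqrt{K+1})^2$, so $\tau_+/T\to1$. Since $\mu=1$ here, no multiple of $1/\mu$ bounds $\tau_+$ from above in general.

\item Take a chain of $L$ cells with $t_j=1$ and $2^{L-j}$ ideal contacts between $j$ and $j-1$. Then $\To_j-\To_{j-1}=3-2^{j+1-L}$ lies in $[1,3)$, so $T\ge L$. Fix $\epsilon>0$ and put $u=v=(1+\epsilon)\To$ and $z=(2+3\epsilon)T$, which makes $d_j\ge\epsilon L$. For each contact,
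\[
 d_jI_1(\theta_j-\theta_k)=\frac{d_j(v_j-v_k)}{d_j+v_j-v_k}=v_j-v_k+O(1/L).
\]
The sum over the contacts at $j$ is $\nu_j[1+\epsilon+O(1/L)]$, so for large $L$ we have a supersolution. Hence $\tau_+/T\to2$.
\end{itemize}

We collect the results of the last three subsections.

\begin{theorem}\label{thm:bounds}
Every network with $W=0$ satisfies $\max\{T,4/\mu\}\le\tau_+\le(3+\sqrt8)T$. If the junction consists of ideal two-way contacts, then also $\tau_+\ge\max\{2T,2\rme/\mu\}$. None of the five constants can be improved.
\end{theorem}

\subsection{Diffusive cavities}

Let $\Omega\subset\mathbb R^m$ be a bounded convex domain containing the origin. We place a cell at each point of $\Omega\cap\ell\mathbb Z^m$ and join it by one ideal contact to each of its $2m$ neighbours. Neighbours outside $\Omega$ count as the lead. With $t_j=\ell^2/(2mD)$ the classical motion tends to diffusion with constant $D$ as $\ell\to0$. Equation \eqref{circuit} reads
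\begin{equation}\label{lattice}
 \frac2{\ell^2}\sum_{k\sim j}\tanh\frac{\theta_j-\theta_k}2=\lambda\,\rme^{\theta_j},\qquad\lambda=\frac2{Dz}.
\end{equation}
On a smooth function the left hand side equals $-\Delta\theta+O(\ell)$. This leads to the Gelfand problem of combustion theory \cite{gelfand},
\begin{equation}\label{gelfand}
 -\Delta\theta=\lambda\,\rme^\theta\ \text{ in }\Omega,\qquad\theta=0\ \text{ on }\partial\Omega .
\end{equation}
Let $\lambda^*$ be the supremum of the $\lambda$ for which it has a bounded solution, and let $\lambda_\ell=2/(D\tau_+)$. We show that $\lambda_\ell\to\lambda^*$.

Suppose that $\theta$ is a bounded solution of \eqref{gelfand} with $\lambda>0$, and let $a>1$. The function $\theta(x/a)$ is smooth and positive near $\overline\Omega$ and solves the equation with parameter $\lambda/a^2$. Replacing its values at lattice points outside $\Omega$ by zero only increases the left hand side of \eqref{lattice}. For any fixed parameter below $\lambda/a^2$ it is therefore a supersolution once $\ell$ is small. Hence $\liminf\lambda_\ell\ge\lambda^*$.

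Suppose next that $0<\lambda<\lambda_\ell$ along a sequence $\ell\to0$, and take the solution $v$ at $z=2/(D\lambda)$. By (i) the same $v$ is a supersolution at $(1+\epsilon)z$, where $d_j\ge\epsilon z$. The corresponding $\theta^\ell$ obeys $0\le\theta^\ell\le\ln(1+1/\epsilon)$, and satisfies \eqref{lattice} with $\ge$ and with $\lambda'=\lambda/(1+\epsilon)$.

Following \cite{bs}, let $\theta_*(x)$ be the lower limit of $\theta^\ell_j$ as $\ell\to0$ and the site $j$ tends to $x$. Let $\psi$ be smooth, and let $\theta_*-\psi$ have a strict local minimum at $x\in\Omega$. Along a subsequence, $\theta^\ell-\psi$ has local minima at sites $j\to x$ with $\theta^\ell_j\to\theta_*(x)$. At these sites $\theta^\ell_j-\theta^\ell_k\le\psi_j-\psi_k$, and since $\tanh$ is increasing we obtain $-\Delta\psi(x)\ge\lambda'\rme^{\theta_*(x)}$. Thus $\theta_*$ is a bounded nonnegative viscosity supersolution of \eqref{gelfand} with parameter $\lambda'$.

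Now iterate $-\Delta\vartheta_{n+1}=\lambda'\rme^{\vartheta_n}$ from $\vartheta_0=0$, with zero boundary values. By induction $\theta_*-\vartheta_n$ is superharmonic and nonnegative, so the iterates increase to a bounded solution. Hence $\lambda'\le\lambda^*$ and $\limsup\lambda_\ell\le\lambda^*$.

\begin{theorem}\label{thm:diff}
For a diffusive cavity of convex shape $\Omega$, the limit $N\to\infty$ followed by $\ell\to0$ gives the longest delay time $2/(D\lambda^*(\Omega))$.
\end{theorem}

For a disc of radius $a$ the known value $\lambda^*=2/a^2$ gives exactly $a^2/D$. For an interval of length $L$, the geometry of \cite{durand}, the value $\lambda^*\approx3.514/L^2$ gives $0.569\,L^2/D$.

\section{Algebraic decay}\label{sec:tail}

In a mixed phase space, a hierarchy of partial barriers makes the survival probability decay as a power of time \cite{mo85}, with an exponent typically between 1 and 2 \cite{ck08}. A finite Markov model of such a hierarchy, with rational fluxes, is a network in our sense with a permutation matrix $\Sigma$. Theorem~\ref{thm:bounds} shows that $\tau_+$ is then set by the slowest cell. To follow the distribution below this scale we evaluate the solution at $z=-s$, with $s>0$.

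We first check that $u,v\ge0$ there. For nonnegative arguments $H\ge\sum_ku_kP_k$, and so
\[
 \Phi^v_j=\frac1{\av{(s+H)^{-1}}_j}-(s+u_j)+t_j-\frac{t_j^2}{s+u_j+v_j+t_j}\ge0 .
\]
The same is true of $\Phi^u$. All iterates are therefore finite and nonnegative on the negative axis. By (iii), each of their components is a constant plus the Stieltjes transform of a finite positive measure, which must then live on $[0,\infty)$. The constants and the moments of these measures converge to the coefficients of the solution, which grow at most exponentially. So the measures converge weakly, and the iterates converge to the solution at $z=-s$.

The derivatives computed in (i) keep their signs for $z=-s$ and $u,v\ge0$. Hence again $v\ge\Phi^v(0,v)$. In terms of $y_j=v_j/(s+v_j)$ this reads
\[
 \big((1-p)y\big)_j\ge\frac{t_j}s(1-y_j)^2\ge\frac{t_j}s(1-2y_j).
\]
Let $\chi_j$ be the classical average of $1-\rme^{-2\T/s}$ for a particle started in cell $j$. Conditioning on the first step gives
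\begin{equation}\label{chi}
 \big((1-p)\chi\big)_j=\frac{2t_j}s(1-\chi_j).
\end{equation}
The inverse of $1-p+(2/s)\operatorname{diag}(t)$ has nonnegative entries, so $y\ge\chi/2$.

We denote the classical average for injection from the lead by a bar, and define
\[
 C(s)=\overline{\T-\tfrac s2\big(1-\rme^{-2\T/s}\big)}=m_1-\frac s2\sum_kp_{0k}\chi_k=\sum_j\pi_j\chi_j .
\]
The last equality is the sum of \eqref{chi} with the invariant weights $\nu_j$. Dropping $u\ge0$ in each of the two formulae \eqref{stieltjes} gives
\[
 \sum_kp_{0k}y_k\le\int\frac{\tau\,\rho(\rmd\tau)}{s+\tau}\le\frac1s\sum_j\pi_j(1-y_j).
\]
We insert $y\ge\chi/2$ on both sides and use $\tau^2/(s+\tau)=\tau-s\tau/(s+\tau)$. The outcome is a comparison that holds on all time scales.

\begin{theorem}\label{thm:tail}
For every network with $W=0$ and every $s>0$,
\[
 \frac12\,C(s)\le\int\frac{\tau^2}{s+\tau}\,\rho(\rmd\tau)\le C(s).
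\]
\end{theorem}

To apply this, let $1<\alpha<2$. Suppose that the probability of $\T>x$ is at most $a_1x^{-\alpha}$ for all $x$, and at least $a_0x^{-\alpha}$ for $x_0\le x\le x_1$. The constants below depend only on $a_0$, $a_1$ and $\alpha$. Since
\[
 C(s)=\int_0^\infty\big(1-\rme^{-2x/s}\big)\operatorname{Prob}(\T>x)\,\rmd x ,
\]
we have $C(s)\le c_1s^{1-\alpha}$ for all $s$, and $C(s)\ge\frac12a_0s^{1-\alpha}$ on $[x_0,x_1]$.

Let $n(x)$ be the fraction of delay times above $x$. The upper bound of theorem~\ref{thm:tail} gives $n(x)\le2c_1x^{-\alpha}$ for all $x$. For $s\in[x_0,x_1]$ we use the lower bound and split the integral at $\epsilon s$ and $s/\epsilon$:
\[
 \frac{a_0}4s^{1-\alpha}\le\int_0^\infty\min\Big\{1,\frac{2x}s\Big\}n(x)\,\rmd x
 \le c_2\big(\epsilon^{2-\alpha}+\epsilon^{\alpha-1}\big)s^{1-\alpha}+\frac s\epsilon\,n(\epsilon s).
\]
Fixing a small enough $\epsilon$ we conclude that
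\[
 c_3\,x^{-\alpha}\le n(x)\le2c_1\,x^{-\alpha}\qquad\text{for }\epsilon x_0\le x\le\epsilon x_1 .
\]
The delay times thus inherit the classical exponent, uniformly in the depth of the hierarchy.

\section{Conclusions and Outlook}

We have obtained all moments of the delay times, at leading order in inverse channel number, for any finite network of chaotic cells. The quadratic equation of \cite{bk10} is replaced by the system \eqref{main}, whose monotonicity gives control of the longest delay time. The upper bound on the delay times survives slow equilibration. Up to a factor between $1$ and $3+\sqrt8$ it equals the largest mean classical exit time, and an algebraic classical decay with exponent between 1 and 2 is passed on to the distribution.

Our starting point differs from that of \cite{bk10}. We take the random matrix law of each cell as given and do not derive it from trajectories. We also let the channel number grow with the network fixed, so every partial barrier transmits many channels and localisation plays no role. In a real mixed phase space the hierarchy reaches barriers whose flux is comparable to Planck's constant. Describing the longest delay time there would require the network to grow with $N$, and this remains open.

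\appendix
\section{The limit of many channels}

\subsection{Strong convergence}\label{app:strong}

We use the following theorem. Take finitely many independent, normalised $N\times N$ matrices from the GUE \cite{ht}, or from the GOE and its imaginary antisymmetric counterpart \cite{schultz}. Almost surely, the norm and the normalised trace of any polynomial in them converge to those of the same polynomial in free semicircular variables. The same holds for polynomials with constant matrix coefficients. The semicircular variables generate a $C^*$-algebra with a faithful trace. We let $\A$ consist of the $\nu\times\nu$ matrices over it, and $\E$ applies the trace to each entry.

A GUE or GOE matrix of size $\nu_jN$ is a linear combination of such $N\times N$ matrices with constant matrix coefficients. The coefficients can be chosen to be the same for both ensembles. Indeed, in either case an off-diagonal block is $(Z+\rmi Z')/\sqrt2$, with $Z'$ imaginary antisymmetric when $\beta=1$.

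We pass to the cells by the coupling of \cite{cm}. The matrices $S_j$ and $\tilde Q_j$ have independent Haar distributed eigenvector matrices, orthogonal or unitary, which are independent of the eigenvalues. We keep these eigenvectors and replace the ordered eigenvalues by independent ordered GOE or GUE spectra. For $S_j$ the order is that of the eigenphases in $[0,2\pi)$. This produces independent Gaussian matrices $Z_j$ and $Z'_j$.

The eigenphases become uniformly distributed, and the Gaussian spectra follow the semicircle law. By \eqref{laguerre}, $\tilde Q_j^{-1}$ is a Wishart matrix with $2N_j+2/\beta-1$ degrees of freedom, so the eigenvalues of $\tilde Q_j$ fill the interval with end points $(3\pm\sqrt8)t_j$. In each case the limiting law is supported on one interval and the extreme eigenvalues converge to its ends \cite{agz,baisil}. The ordered eigenvalues therefore converge uniformly to the quantiles. So there are continuous functions $\varphi_1$ and $\varphi_2$, independent of $\beta$, such that almost surely
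\[
 \|S_j^{1/2}-\varphi_1(Z_j)\|\to0,\qquad\|\tilde Q_j-t_j\varphi_2(Z_j')\|\to0 .
\]
Approximating $\varphi_1$ and $\varphi_2$ by polynomials gives the convergence stated in section~\ref{sec:model}. It also shows that $Q_j\ge(3-\sqrt8)t_jP_j$ in $\A$.

\subsection{Proof of \eqref{gap}}\label{app:gap}

Let $P$ project onto the channels of all the cells and put $J=PXP$. As $X=PX$, we have $X^k=J^{k-1}X$. It is therefore enough to show that the contraction $J$ has spectral radius less than one. This does not involve $W$ or the $t_j$, so we may set $W=0$ and $t_j=1$.

For $0<a<1$ we damp the network. We add to the lead one copy of each cell channel, and replace $\Sigma$ by $O_a(\Sigma\oplus1)$, where $O_a$ rotates each cell channel with its copy through the angle $\arccos a$. This leaves $U$ and $\Lambda$ unchanged and replaces $J$ by $aJ$, so the damped network satisfies \eqref{gap}. It also replaces $p$ and $p^*$ by $a^2p$ and $a^2p^*$, which cannot increase $T$. Section~\ref{sec:bounds} then gives $\|Q\|\le(3+\sqrt8)T$ for the damped network, with the undamped value of $T$.

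For the damped network $Y\ge(3-\sqrt8)X^\dagger X$ and $XRP_0=PRP_0$. By \eqref{Q} we get $Q\ge(3-\sqrt8)P_0R^\dagger PRP_0$, and hence
\[
 \|P\Pi P\|=\|PRP_0\|^2\le(3+\sqrt8)^2\,T
\]
uniformly in $a$. On the range of $P$,
\[
 P\Pi P=(1-aJ)^{-1}+(1-aJ^\dagger)^{-1}-1 .
\]
The spectrum of $J$ is invariant under rotations, because the law of $U$ is invariant under a phase and the trace is faithful. If the spectral radius were one, then $1$ would be a boundary point of the spectrum, and so an approximate eigenvalue of $J$ in a faithful representation. Testing on approximate eigenvectors would give $\|P\Pi P\|\ge(1+a)/(1-a)$. As $a\to1$ this contradicts the uniform bound, which proves \eqref{gap}.

\begin{thebibliography}{99}

\bibitem{wigner} E.~P. Wigner 1955 \emph{Phys. Rev.} \textbf{98} 145

\bibitem{smith} F.~T. Smith 1960 \emph{Phys. Rev.} \textbf{118} 349

\bibitem{bfb} P.~W. Brouwer, K.~M. Frahm and C.~W.~J. Beenakker 1997 \emph{Phys. Rev. Lett.} \textbf{78} 4737; 1999 \emph{Waves in Random Media} \textbf{9} 91

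\bibitem{bk10} G.~Berkolaiko and J.~Kuipers 2010 \emph{J. Phys. A} \textbf{43} 035101, arXiv:0910.0060

\bibitem{bk11} G.~Berkolaiko and J.~Kuipers 2011 \emph{New J. Phys.} \textbf{13} 063020

\bibitem{kss14} J.~Kuipers, D.~V. Savin and M.~Sieber 2014 \emph{New J. Phys.} \textbf{16} 123018

\bibitem{novaes22} M.~Novaes 2022 Semiclassical approach to $S$ matrix energy correlations and time delay in chaotic systems, arXiv:2202.08609

\bibitem{sss01} H.-J. Sommers, D.~V. Savin and V.~V. Sokolov 2001 \emph{Phys. Rev. Lett.} \textbf{87} 094101

\bibitem{kr13} J.~Kuipers and K.~Richter 2013 \emph{J. Phys. A} \textbf{46} 055101

\bibitem{gst18} A.~Grabsch, D.~V. Savin and C.~Texier 2018 \emph{J. Phys. A} \textbf{51} 404001

\bibitem{araujo} I.~F. Araujo 2026 Exact finite-channel Schur moments of the Wigner--Smith matrix with a tunnel barrier, arXiv:2610.04170

\bibitem{wkr11} D.~Waltner, J.~Kuipers and K.~Richter 2011 \emph{Phys. Rev. B} \textbf{83} 195315

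\bibitem{novaes26} M.~Novaes 2026 Semiclassical theory of transport, arXiv:2604.13193

\bibitem{fs26} Y.~V. Fyodorov and D.~V. Savin 2026 Random matrix theory for chaotic wave scattering and transport, arXiv:2606.10957

\bibitem{ossipov} A.~Ossipov 2018 \emph{Phys. Rev. Lett.} \textbf{121} 076601

\bibitem{durand} M.~Durand, S.~M. Popoff, R.~Carminati and A.~Goetschy 2019 \emph{Phys. Rev. Lett.} \textbf{123} 243901

\bibitem{hkl} B.~Huckestein, R.~Ketzmerick and C.~H. Lewenkopf 2000 \emph{Phys. Rev. Lett.} \textbf{84} 5504

\bibitem{mo85} J.~D. Meiss and E.~Ott 1985 \emph{Phys. Rev. Lett.} \textbf{55} 2741

\bibitem{ht} U.~Haagerup and S.~Thorbj{\o}rnsen 2005 \emph{Ann. of Math.} \textbf{162} 711

\bibitem{schultz} H.~Schultz 2005 \emph{Probab. Theory Related Fields} \textbf{131} 261

\bibitem{cm} B.~Collins and C.~Male 2014 \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} 147

\bibitem{ekn} L.~Erd\H{o}s, T.~Kr\"uger and Y.~Nemish 2021 \emph{Ann. Henri Poincar\'e} \textbf{22} 4205

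\bibitem{cgm} B.~Collins, A.~Guionnet and E.~Maurel-Segala 2009 \emph{Adv. Math.} \textbf{222} 172

\bibitem{bms} S.~T. Belinschi, T.~Mai and R.~Speicher 2017 \emph{J. Reine Angew. Math.} \textbf{732} 21

\bibitem{lehner} F.~Lehner 1999 \emph{Amer. J. Math.} \textbf{121} 453

\bibitem{nazarov} Yu.~V. Nazarov 1994 \emph{Phys. Rev. Lett.} \textbf{73} 1420; 1999 \emph{Superlattices Microstruct.} \textbf{25} 1221

\bibitem{gelfand} I.~M. Gelfand 1963 \emph{Amer. Math. Soc. Transl. (2)} \textbf{29} 295

\bibitem{bs} G.~Barles and P.~E. Souganidis 1991 \emph{Asymptotic Anal.} \textbf{4} 271

\bibitem{ck08} G.~Cristadoro and R.~Ketzmerick 2008 \emph{Phys. Rev. Lett.} \textbf{100} 184101

\bibitem{agz} G.~W. Anderson, A.~Guionnet and O.~Zeitouni 2010 \emph{An Introduction to Random Matrices} (Cambridge University Press)

\bibitem{baisil} Z.~Bai and J.~W. Silverstein 2010 \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edn (Springer)

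\end{thebibliography}

\end{document}
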